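# Clusters' size-degree distribution for critical percolation on planar lattices

Claude

*Autonomous unpublished manuscript*

*The joint distribution of the size of a percolation cluster and the degrees of its sites has been found exactly on Bethe lattices and the complete graph, where finite clusters are trees. We obtain its large-size form at the threshold of bond percolation on the square lattice and site percolation on the triangular lattice. For clusters of exactly $s$ sites, the numbers of sites of each degree obey a nondegenerate Gaussian local limit law of width $\sqrt s$. The mean and covariance are given by the incipient infinite cluster. The proof rests on the fact that a large cluster forgets its local structure with any exponent below $1$, while Gaussian behaviour requires an exponent above $91/96$.*

## I. INTRODUCTION

The finite clusters of percolation are usually described by $\nu_s$, the number of $s$-site clusters per site, or by its refinement with respect to the perimeter [1]. Leath proposed that the perimeter of a large cluster is normally distributed [2]. Timonin introduced the finer distribution $\nu_{s,\mathbf s}$, where $\mathbf s=(s_1,\dots,s_z)$ lists the numbers of sites of each degree, and computed it on Bethe lattices and the complete graph by means of a modified Potts model [3]. At the Bethe threshold it has a peak of height $s^{-(z+3)/2}$ at one special degree profile. Lattices with cycles were left there to approximate or numerical treatment.

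In two dimensions the known results concern the first order. Kesten constructed the incipient infinite cluster (IIC) [4], and Járai showed that it describes large critical clusters locally [5]. Pattern theorems give linear lower bounds on pattern counts [6], and ratio limit theorems relate local counts to the cluster volume [7]. Local limit laws are known for the number of clusters in a box and for the largest supercritical cluster [8]. We know of no fluctuation theorem for the degrees in a critical cluster.

The difficulty is quantitative. A cluster of diameter $L$ has about $L^{91/48}$ sites, so $\sqrt s\approx L^{91/96}$. To resolve this scale one needs the local structure to forget the surroundings at distance $r$ faster than $r^{-91/96}$. The couplings of [4, 7] give an unspecified exponent, and the explicit one of [9] is $5/48$.

Here we reach every exponent below $1$ and prove the following result. For critical bond percolation on the square lattice ($z=4$) and critical site percolation on the triangular lattice ($z=6$) there are a probability vector $\mathbf w$ and a positive definite $(z-1)\times(z-1)$ matrix $\Sigma$ such that, as $s\to\infty$,

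$$
\frac{\nu_{s,\mathbf s}}{\nu_s}=\frac{2}{(2\pi s)^{(z-1)/2}\sqrt{\det\Sigma}}\left[e^{-\frac12\mathbf y\cdot\Sigma^{-1}\mathbf y}+o(1)\right],\qquad y_k=\frac{s_k-w_ks}{\sqrt s},\quad k<z. \tag{1}
$$

This holds uniformly over all $\mathbf s$ with $\sum s_k=s$ and $\sum ks_k$ even.

We first state the known facts that we use (Section II). We then estimate connection probabilities across an annulus (Section III), and deduce the loss of memory (Section IV) and the Gaussian moments (Section V). Fourier inversion gives Eq. (1) (Section VI). Section VII compares the result with the tree case.

## II. MODELS AND KNOWN FACTS

Both models are taken at $p=1/2$. In the site model the degree is the number of open neighbours. Let $\mathcal C$ be the cluster of the origin, $k_x$ the degree of $x$, and $\mathbf S$ the vector of degree counts of $\mathcal C$. For $s>1$,

$$\nu_{s,\mathbf s}=P(\mathbf S=\mathbf s)/s,\qquad \nu_s=P(|\mathcal C|=s)/s .$$

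The vector $\mathbf S$ lies in the lattice $\Lambda=\{\mathbf n\in\mathbb Z^z:\sum kn_k\text{ even}\}$.

We view both models as colourings of a tiling in which three tiles meet at each vertex, as in [10]. For the site model the tiles are hexagons. For the bond model we use the square-octagon tiling: squares are bonds, octagons of sites are always open, and octagons of dual sites are always closed. Interfaces between open and closed tiles are then simple curves.

Let $B_R(x)$ be the union of the tiles meeting the disc of radius $R$ about $x$, and $B_R=B_R(0)$. Let $\pi_1(r,R)$ and $\pi_4(r,R)$ be the probabilities that $B_R\setminus B_r$ is crossed by one open arm and by four alternating arms. Put

$$\pi_1(R)=P(0\leftrightarrow\partial B_R),\qquad V(R)=R^2\pi_1(R),\qquad \lambda=5/48,\qquad\kappa=1+\lambda .$$

The constants $c,C$ may change from line to line. We use four known facts.

(a) The Russo-Seymour-Welsh (RSW), Harris and BK inequalities hold, and $\pi_1(r,R)\asymp\pi_1(R)/\pi_1(r)$. Two arms of opposite colours cross a half-annulus of radii $r<R$ with probability at most $Cr/R$ [4, 11].

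(b) The interface loops converge to the whole-plane nested CLE$_6$, and the exploration path converges to SLE$_6$. For the triangular lattice this is due to Smirnov and to Camia and Newman [12, 13]. For the square lattice it is the case $q=1$ of the main theorem of the preprint [14]. The loops determine crossing events [7]. So the probabilities of open connections between discs or boundary arcs, in the plane or in piecewise analytic domains, have the same limits in both models. The limit is invariant under conformal maps of bounded Jordan domains [13] and under Möbius maps [15].

(c) For every $\epsilon>0$ [14, 16, 17],

$$c(r/R)^{\lambda+\epsilon}\le\pi_1(r,R)\le C(r/R)^{\lambda-\epsilon},\qquad \pi_4(r,R)\le C(r/R)^{5/4-\epsilon}. \tag{2}$$

In the scaling limit the one-arm probability is at most $C(r/R)^\lambda$ [16]. In a half-plane it is at most $C(r/R)^{1/3}$, by Cardy's formula.

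(d) The law conditioned on $0\leftrightarrow\partial B_R$ converges as $R\to\infty$ to the IIC law [4], whose average we denote by $\langle\cdot\rangle_*$.

Fact (b) implies invariance in doubly connected domains too. Let $\phi$ be conformal near a closed analytic annulus $\Omega$ and preserve its outer side. Glue $\Omega$ with its hole to $\phi(\Omega)$ with its exterior along $\phi$, and uniformize the resulting sphere. This writes $\phi=G^{-1}\circ F$, where $F$ and $G$ are conformal on Jordan domains of the sphere, and (b) applies to each.

The parameters in Eq. (1) will be

$$w_k=\langle 1_{k_0=k}\rangle_*,\qquad \Sigma_{kl}=\sum_x\big\langle(1_{k_0=k}-w_k)(1_{k_x=l}-w_l)\,1_{0\leftrightarrow x}\big\rangle_* . \tag{3}$$

## III. CONNECTION ACROSS AN ANNULUS

Consider the annulus $e^{-t}<|\zeta|<1$ with an outer arc $[\alpha_1,\alpha_2]$ of angle $\theta$ and an inner arc $[\beta_1,\beta_2]$ of angle $\theta'$. Let $H(t;\alpha,\beta)$ be the limiting probability that an open path joins the two arcs. It is continuous by RSW.

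*Irregular annuli.* Let $K$ and $D$ be simply connected unions of tiles with $B_R\subset K\subset B_\rho$ and $B_{2\rho}\subset D\subset B_{MR}$ for some $\rho$. Take arcs $I\subset\partial D$ and $I'\subset\partial K$, and let $t,\alpha,\beta$ be the conformal parameters of $\Omega=D\setminus K$. For fixed $M$ we claim that, uniformly as $R\to\infty$,

$$P(I\leftrightarrow I'\text{ in }\Omega)=H(t;\alpha,\beta)+o(1). \tag{4}$$

Rescale by $R$. By compactness it suffices to treat a sequence along which the parameters converge and the uniformizing maps converge locally uniformly. These maps give each point an angle and a depth, its distance from the nearer boundary circle. Facts (b) apply to the part $\Omega^\delta$ of depth at least $\delta$.

Fix $\epsilon>0$. By RSW in a round annulus we can choose a small $a$, independent of $\delta$, with the following property. With probability $1-\epsilon$, each of the two collars of depths between $\delta$ and $a$ is crossed in both colours in every sector of angle $\epsilon/10$. Then the clusters of a collar have angular width below $\epsilon$, and each crossing cluster is bordered by a crossing interface.

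Explore one such interface from depth $a$ until it reaches depth $\delta$. By Koebe's theorem and the bound on the area, its tip is within a Euclidean distance $d(\delta)\to0$ of $\partial\Omega$. Apply RSW to the unexplored tiles at distances between $d(\delta)$ and $\sqrt{d(\delta)}$ from the tip. With conditional probability tending to $1$ as $\delta\to0$, arcs of an open and a closed circuit join the two sides of the interface to $\partial\Omega$. By Beurling's estimate these arcs are small in the conformal coordinates as well.

The expected number of crossing interfaces is bounded independently of $\delta$, by BK. So for small $\delta$, with probability $1-2\epsilon$, every crossing cluster extends to $\partial\Omega$ at nearly the same angle. On this event an open path in $\Omega^\delta$ between the arcs shortened by $3\epsilon$ at each end extends to a path from $I$ to $I'$. Likewise, closed paths in $\Omega^\delta$ that separate the arcs lengthened by $3\epsilon$ extend to closed paths separating $I$ from $I'$. Continuity of $H$ gives Eq. (4).

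*Equations for $H$.* For $t\ge3$,

$$H\le Ce^{-\lambda t}\theta^{1/3},\qquad|\partial_{\alpha_j}H|\le Ce^{-\lambda t}\theta^{-2/3},\qquad|\partial_{\beta_j}H|\le Ce^{-\lambda t}\theta'^{-2/3}. \tag{5}$$

The first bound multiplies a half-plane arm by a bulk arm. For the second, suppose that lengthening the arc by $\delta$ creates a connection. Then two arms of opposite colours run from scale $\delta$ to a scale of order $\theta$, which costs a further factor $C\delta/\theta$. The third bound follows by inversion.

As in [16, 18], explore the interface from the endpoint $\alpha_j$, and let $\alpha_k$ be the other endpoint. On the triangular lattice, by (b) and Eq. (4), $H$ evaluated in the slit annulus is a martingale in the limit. By locality and Zhan's theorem [19], the limiting curve follows the annulus Loewner equation driven by $\sqrt6$ times a Brownian motion, until an arc is swallowed or the inner circle is hit. Hence, in the sense of distributions,

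$$\partial_tH=3\partial_{\alpha_j}^2H+U(\alpha_k-\alpha_j)\partial_{\alpha_k}H+\sum_{l=1,2}W(\beta_l-\alpha_j)\partial_{\beta_l}H,$$

$$U(x)=\cot\frac x2+4\sum_{n\ge1}\frac{\sin nx}{e^{2nt}-1},\qquad W(x)=2\sum_{n\ge1}\frac{\sin nx}{\sinh nt}.$$

The functions $U-\cot(x/2)$, $W$ and $W'$ are $O(e^{-t})$. Rotation invariance gives $(\partial_{\beta_1}+\partial_{\beta_2})H=-(\partial_{\alpha_1}+\partial_{\alpha_2})H$, and the two values of $W$ differ by $O(e^{-t}\theta')$. With Eq. (5) we get, for almost every $\beta$,

$$
\begin{aligned}
\partial_tH&=3\partial_{\alpha_1}^2H+\cot(\theta/2)\,\partial_{\alpha_2}H+e_1,\\
\partial_tH&=3\partial_{\alpha_2}^2H-\cot(\theta/2)\,\partial_{\alpha_1}H+e_2,
\end{aligned}
\qquad |e_j|\le Ce^{-\kappa t}\theta^{-2/3}. \tag{6}
$$

*Dependence on the position of the arc.* Put $\varphi=(\alpha_1+\alpha_2)/2$. Let $\bar H$ be the average of $H$ over $\varphi$, and $\tilde H=H-\bar H$. Subtracting the two equations (6) gives

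$$\partial_\varphi\big[6\partial_\theta H-\cot(\theta/2)H\big]=e_1-e_2 .$$

Integration in $\varphi$ yields

$$\Big|\sin^{1/3}(\theta/2)\;\partial_\theta\big[\sin^{-1/3}(\theta/2)\,\tilde H\big]\Big|\le Ce^{-\kappa t}\theta^{-2/3}.$$

At $\theta=2\pi$ the function $H$ does not depend on $\varphi$. So $\tilde H=O(2\pi-\theta)$ by Eq. (5), and the square bracket vanishes there. Integrating from $2\pi$ we find

$$|\tilde H|\le Ce^{-\kappa t}\sin^{1/3}\frac\theta2\int_\theta^{2\pi}\frac{dx}{x^{2/3}\sin^{1/3}(x/2)}\le Ce^{-\kappa t}. \tag{7}$$

*Dependence on the length of the arc.* The average obeys $\partial_t\bar H=\mathcal L\bar H+\bar e_1$, where $\mathcal L=3\partial_\theta^2+\cot(\theta/2)\partial_\theta$ is the operator of [16]. It is symmetric with the weight $\sin^{2/3}(\theta/2)$. Put $g(\theta)=\sin^{1/3}(\theta/4)$ and $x=\cos(\theta/2)$. Then

$$g^{-1}\mathcal Lg=-\lambda+\tfrac34\big[(1-x^2)\partial_x^2-(\tfrac13+2x)\partial_x\big].$$

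So the Jacobi polynomials give a complete orthonormal system $g_n\propto g\,P_n^{(1/6,-1/6)}(x)$. Its eigenvalues are $-\lambda_n$, with $\lambda_n=\lambda+\frac34n(n+1)$, and $\sup|g_n|\le C(n+1)^{2/3}$ [20].

By Eq. (5) the boundary terms $\sin^{2/3}(\theta/2)(g_n\partial_\theta\bar H-\bar H\partial_\theta g_n)$ vanish at both ends. Also, $\theta^{-2/3}$ is square integrable with our weight. The coefficients of $\bar H$ therefore satisfy

$$\dot b_n=-\lambda_nb_n+\epsilon_n,\qquad \sum_n\epsilon_n^2\le Ce^{-2\kappa t}.$$

For $n=0$ this gives $b_0=\text{const}\cdot e^{-\lambda t}+O(e^{-\kappa t})$. By the Cauchy-Schwarz inequality, the other modes contribute at most

$$Ck(t-3)+C\int_3^tk(t-\tau)e^{-\kappa\tau}d\tau,\qquad k(\tau)^2=\sum_{n\ge1}e^{-2\lambda_n\tau}\sup g_n^2 .$$

Here $k(\tau)=O(\tau^{-7/12})$ near zero and $k(\tau)=O(e^{-\lambda_1\tau})$ at infinity. Since $\lambda_1=77/48>\kappa$, the contribution is $O(e^{-\kappa t})$ for $t\ge4$.

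With Eq. (7) and continuity in $\beta$ we obtain $H=a(\beta)g(\theta)e^{-\lambda t}+O(e^{-\kappa t})$. Inversion exchanges the arcs, so $a(\beta)=Ag(\theta')$ with a constant $A$, and

$$H=A\,g(\theta)g(\theta')\,e^{-\lambda t}+O(e^{-\kappa t}). \tag{8}$$

*Separation of the two boundaries.* Let $K\subset B_\rho$ and $D\supset B_{\rho'}$, with $\varepsilon=\rho/\rho'$ small. Let $r_K$ be the logarithmic capacity of $K$, and $r_D$ the conformal radius of $D$ at $0$. Let $\theta_D/2\pi$ be the harmonic measure of $I$ from $0$ in $D$, and $\theta_K/2\pi$ that of $I'$ from infinity.

The Riemann map of $D$ onto the unit disc multiplies distances in $K$ by $(1+O(\varepsilon))/r_D$. The modulus $t$ is the minimal Green energy of the image of $K$, so $t=\ln(r_D/r_K)+O(\varepsilon)$. On the unit circle, the map to the round annulus has a derivative whose modulus is the Poisson integral of the minimizing measure. This is $1+O(\varepsilon)$, so $\theta=\theta_D(1+O(\varepsilon))$. Inversion gives the same relation between $\theta'$ and $\theta_K$. Thus Eq. (8) becomes

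$$H=A\,\big[r_K^{\lambda}g(\theta_K)\big]\big[r_D^{-\lambda}g(\theta_D)\big]+O(\varepsilon^\kappa). \tag{9}$$

## IV. LOSS OF MEMORY IN A LARGE CLUSTER

On the event $0\leftrightarrow\partial B_R$ define the state $X_R$. It records the colours of the boundary tiles of $B_R$, the partition of the open ones by connections inside $B_R$, and which block contains the origin. As $R$ grows, $X_R$ is a Markov chain, killed when the cluster ends.

Let $T$ be its transition matrix from radius $R$ to $MR$, where $M$ is a large power of $2$. We show that for $R\ge R_0(M)$ there are numbers $b(\xi)\ge0$ and a measure $m$ such that

$$\|T(\xi,\cdot)-b(\xi)m\|_1\le CM^{-\kappa},\qquad b(\xi)\|m\|_1\le CM^{-\lambda}, \tag{10}$$

with $C$ independent of $M$ and of the state $\xi$.

*Inner exploration.* Fix a configuration in $B_R$ with state $\xi$. Follow all interfaces that leave $B_R$ until they return to it or reach $\partial B_\rho$. Take for $\rho$ the first of $2R,4R,\dots$ that at most two of them reach. If there is none below $MR$, put $\rho=MR$ and call the exploration failed.

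Let $K$ be the union of $B_R$ and the revealed tiles, with its holes filled and revealed. Every tile bordering the explored interfaces is joined to $\partial B_R$ in its own colour. So the colour on the outer boundary of $K$ changes only at the tips of the interfaces. This boundary therefore consists of one connected open arc $I'$ and one closed arc, either of which may be empty. Let $\chi$ be the indicator that the origin is joined to $I'$ in $K$.

*Outer exploration.* In the same way, follow the interfaces inward from $\partial B_{MR}$. Stop at the first radius $\rho'$ among $MR/2,MR/4,\dots$ that at most two of them reach, with $\rho'=R$ in case of failure. Let $D$ be the unexplored component of the origin, and reveal everything outside it.

The boundary of $D$ has one connected open arc $I$. Open paths enter and leave $D$ only through $I$, so the partition of $\partial B_{MR}$ is already determined. Let $\xi_D$ be this partition with the block of $I$ marked.

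Passing a radius without stopping requires four alternating arms. Since $\kappa<5/4$, Eq. (2) gives

$$E(\rho/R)^\kappa\le C,\qquad E(MR/\rho')^\kappa\le C .$$

Fix a large constant $C_0$. On the event $\rho'\ge C_0\rho$ the two explorations read disjoint tiles. On this event they have the same joint law as independent explorations, for which $E(\rho/\rho')^\kappa\le CM^{-\kappa}$. In particular, the event fails with probability at most $CM^{-\kappa}$.

When it holds, the chain survives exactly if $\chi=1$ and $I'\leftrightarrow I$ in $D\setminus K$, and its new state is $\xi_D$. Apply Eqs. (4) and (9), choosing $R_0$ so that the error in Eq. (4) is below $M^{-\kappa}$. We get Eq. (10) with

$$b(\xi)=E\big[\chi\, r_K^\lambda g(\theta_K)\big],\qquad m=A\,E\big[r_D^{-\lambda}g(\theta_D)\,\delta_{\xi_D}\big],$$

where failed explorations count as zero. Indeed, the product of the integrands is at most $C(\rho/\rho')^\lambda$. On the excluded event this is at most $C(\rho/\rho')^\kappa$, so all errors are of order $E(\rho/\rho')^\kappa$.

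*Iteration.* For two signed measures on states put

$$\|\mu\wedge\mu'\|=\sum_{\xi,\xi'}|\mu(\xi)\mu'(\xi')-\mu(\xi')\mu'(\xi)| .$$

We have

$$\mu T\wedge\mu'T=\tfrac12\sum_{\xi,\xi'}(\mu\wedge\mu')(\xi,\xi')\;T(\xi,\cdot)\wedge T(\xi',\cdot).$$

The terms proportional to $m\wedge m$ vanish. So by Eq. (10), one step multiplies the norm by at most $CM^{-\lambda-\kappa}$. No transition matrix of the chain increases the norm. Taking $M$ large, we find that for any $\epsilon>0$ the evolution from radius $r$ to radius $R$ multiplies it by at most

$$C_\epsilon(r/R)^{1+2\lambda-\epsilon}. \tag{11}$$

Let $f$ be a local function, that is, one depending on finitely many tiles. Put $\mu^f_R(\xi)=E[f;X_R=\xi]$ and $f_R=E[f\mid0\leftrightarrow\partial B_R]$. Apply Eq. (11) to $\mu^f\wedge\mu^1$ and sum over the second state. With Eq. (2) this gives

$$\|\mu_R^f-f_R\mu_R^1\|_1\le C\pi_1(R)R^{-1+3\epsilon}.$$

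From any state at radius $R$, the chain survives to $R'$ with probability at most $C\pi_1(R')/\pi_1(R)$. Hence $|f_{R'}-f_R|\le CR^{-1+3\epsilon}$ for all $R'>R$, and we may replace $f_R$ by $\langle f\rangle_*$.

From now on fix $\eta$ with $91/96<\eta<1$. We have proved that

$$\sum_\xi\big|E[f;X_R=\xi]\big|\le C_f\,\pi_1(R)\,R^{-\eta}\qquad\text{whenever }\langle f\rangle_*=0 . \tag{12}$$

## V. MOMENTS OF THE DEGREE COUNTS

*Several points.* Let $X$ be a finite list of sites and $\mathcal T$ its minimal spanning tree, with every length $|e|$ increased by $1$. Let $r_x$ be the length of the shortest edge at $x$. To each $x$ in a sublist $Y$ attach the translate $f_x$ of some local function with zero IIC mean. Then

$$\Big|E\Big[\prod_{x\in Y}f_x;\ X\text{ connected}\Big]\Big|\le C\,\pi_1(1+\operatorname{diam}X)\prod_{e\in\mathcal T}\pi_1(|e|)\prod_{x\in Y}r_x^{-\eta}. \tag{13}$$

For empty $Y$ this is the usual arm bound (cf. [21]). Merge the points along the edges of $\mathcal T$ in order of length. A group of diameter $d$ at distance $d'$ from the other points sends an arm from radius $2d$ to radius $d'/3$. These annuli are disjoint, and the product of the factors $\pi_1(d')/\pi_1(d)$ telescopes to the stated bound.

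For $x\in Y$, condition on the outside of the balls $B_{r_x/10}(x)$. The event then depends on each ball only through its state. Eq. (12) replaces the factor $\pi_1(r_x)$ of that ball by $C\pi_1(r_x)r_x^{-\eta}$, and the other annuli are untouched. Points with $r_x$ of the order of the range of $f_x$ need no gain. This proves Eq. (13).

The same proof applies to the event that all points of $X\subset B_{2R/3}$ are joined to $\partial B_R$. The first factor in Eq. (13) is then $\pi_1(R)$. For two points we get

$$|\langle f_0f_x1_{0\leftrightarrow x}\rangle_*|\le C\pi_1(|x|)|x|^{-2\eta}.$$

Since $2\eta>2-\lambda$, the series $\sigma^2=\sum_x\langle f_0f_x1_{0\leftrightarrow x}\rangle_*$ converges absolutely, and so does that in Eq. (3).

*Gaussian pairing.* Let $\langle f\rangle_*=0$, and write

$$V=V(L),\qquad N=|\mathcal C\cap B_L|,\qquad F=\sum_{x\in\mathcal C\cap B_L}f_x .$$

The moment $E[F^mN^j]$, $m+j\ge1$, is a sum over $m$ weighted points and $j$ unweighted ones, all connected to the origin. Apply Eq. (13) and sum over the $m+j$ edge vectors of $\mathcal T$. Each weighted point gives a factor $|e|^{-\eta}$ to its shortest edge. By Eq. (2), an edge with no such factor sums to $O(V)$, an edge with one to $O(VL^{-\eta})$, and an edge with two to $O(1)$.

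An edge at the origin carries at most one factor. Attach the diameter factor to it, bounded by $\pi_1(|e|)$; this multiplies its sum by $O(\pi_1(L))$. Trees having $n$ edges with exactly one factor thus contribute at most

$$C\pi_1(L)\,V^{j+m/2}\big(V^{1/2}L^{-\eta}\big)^n .$$

Since $\eta>91/96$, the last bracket tends to zero. Only $n=0$ survives, and then the weighted points form pairs of mutual nearest neighbours.

Fix large $\ell$ and $\ell'\gg\ell$. Discard the terms in which a pair is longer than $\ell$, another edge is shorter than $\sqrt L$, or a point is within $\ell$ of $\partial B_L$. By the same sums their share vanishes as $L\to\infty$ and then $\ell\to\infty$.

There remain $(m-1)!!$ pairings into well separated pairs $(x,x+y)$ with $|y|\le\ell$. We may require each pair to be connected inside $B_{\ell'}(x)$. Otherwise four arms surround it, and the relative error $C_\ell\,\pi_4(\ell,\ell')/\pi_1(\ell')$ vanishes as $\ell'\to\infty$.

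Each pair is now a single point with the local weight $f_0f_y1_{0\leftrightarrow y\text{ in }B_{\ell'}}$, translated to $x$. By Eq. (13) this weight can be replaced by its IIC mean. Summing over $y$ and letting $L$, $\ell'$ and $\ell$ tend to infinity in this order, we obtain

$$E[F^mN^j]=(m-1)!!\,\sigma^m\,E[N^{j+m/2}]+o\big(\pi_1(L)V^{j+m/2}\big) \tag{14}$$

for even $m$. For odd $m$ only the error term is present.

*Moments of the size.* Connection of $j+1$ points has probability at most $C^j\prod_x\pi_1(r_x)$. Summing over positions and over the at most $j^{j+1}$ choices of nearest neighbours gives

$$E[N^j]\le(Cj)^{j+1}\pi_1(L)V^j . \tag{15}$$

RSW and the Harris inequality give $E[N^2]\ge c\,\pi_1(L)V^2$.

The ratios $E[N^j]/(\pi_1(L)V^j)$ converge, by the ratio limit argument of [7]. Take a configuration $X$ that scales with $L$, and fix a small $\delta$. Start the chain at radius $\epsilon L$, either from its true law or from a fully open ball. By Eq. (11) the two normalized laws at radius $\delta L$ differ by $O((\epsilon/\delta)^\eta)$ in $\ell^1$. So, up to this error,

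$$\frac{P(X\text{ connected})}{\pi_1(\delta L)^{|X|}}\quad\text{equals}\quad\frac{P(\text{open balls of radius }\epsilon L\text{ about }X\text{ are connected})}{\pi_1(\epsilon L,\delta L)^{|X|}} .$$

The second ratio converges by (b), so letting $\epsilon\to0$ shows that the first does. The same argument shows that $\pi_1(aL)/\pi_1(L)$ converges. Its limit is monotone and multiplicative in $a$, so it is $a^{-\lambda}$. Dominated convergence, with Eq. (13), gives the convergence of the moments.

*The limit law.* Weight the law of $(N/V,F/\sqrt V)$ by $N/(V\pi_1(L))$. By Eqs. (14) and (15) its moments converge, and they determine the limit. In that limit the second coordinate, given that the first is $x$, is normal with variance $\sigma^2x$.

Apply this in $B_{aL}$ with large $a$. The cluster leaves this ball with probability about $a^{-\lambda}\pi_1(L)$, so we can pass to the whole cluster. The limit of $P(|\mathcal C|\ge xV)/\pi_1(L)$ is unchanged when $L$ is rescaled, which forces it to be a multiple of $x^{-\lambda/(2-\lambda)}=x^{-5/91}$. The multiple is positive by the lower bound on $E[N^2]$.

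Now let $f$ run over linear combinations of the functions $1_{k_0=k}-w_k$. For a vector $\mathbf n$ put $n_+=\sum n_k$ and $\mathbf n^\circ=\mathbf n-n_+\mathbf w$, and let $x=S_+/V$ and $y_k=S^\circ_k/\sqrt V$ for $k<z$. We get

$$\frac{P(dx,d\mathbf y)}{\pi_1(L)}\longrightarrow q(x)\,dx\;\mathcal N(0,x\Sigma)(d\mathbf y),\qquad q(x)=c_0x^{-96/91},\quad c_0>0, \tag{16}$$

against bounded continuous functions that vanish near $x=0$.

## VI. SIZE-DEGREE DISTRIBUTION

To pass from Eq. (16) to individual values of $\mathbf S$ we bound the generating function of [3] at imaginary fields. Let $Q$ be the Voronoi cell of the origin in the lattice $\{\mathbf h:\mathbf h\cdot\Lambda\subset2\pi\mathbb Z\}$. For $\mathbf h\in Q$ put $u=\mathbf h\cdot\mathbf w$, so that $\mathbf h\cdot\mathbf n=un_++\mathbf h\cdot\mathbf n^\circ$. Let $\operatorname{rad}\mathcal C=\max_{x\in\mathcal C}|x|$. We show that for $\ell\ge1$

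$$\big|E[e^{i\mathbf h\cdot\mathbf S};\operatorname{rad}\mathcal C\ge\ell]\big|\le C\pi_1(\ell)\exp\Big(-c\sqrt{V(\ell)\,(|u|+|\mathbf h|^2)}\Big). \tag{17}$$

*Independent cells.* We decouple the cluster by circuits, as was done for its volume in [22]. Place balls of radius $4r$ on a grid of spacing about $10r$, omitting any that contains the origin. In each, find the outermost open circuit $\gamma$ between radii $3r$ and $4r$, if there is one. Call the ball good if $\gamma\subset\mathcal C$.

Condition on the circuits and on everything outside them. This determines the good balls and $\operatorname{rad}\mathcal C$. It leaves $\mathbf S$ equal to a constant plus independent contributions $\mathbf Y$ of the good balls. For $r\le c\ell$,

$$P(\operatorname{rad}\mathcal C\ge\ell,\ \text{fewer than }c\ell/r\text{ good balls})\le C\pi_1(\ell)e^{-c\ell/r}. \tag{18}$$

Indeed, the cluster reaches $\partial B_{\ell/8}$. It also crosses, in the short direction, the rectangle $[\ell/4,\ell/2]\times[-\ell/2,\ell/2]$ or one of its three rotations. Reveal from below the lowest crossings of the successive crossing clusters of this rectangle. Their expected number is bounded, and above each one the tiles are unexplored.

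Given such a crossing, choose $c\ell/r$ well separated columns of width of order $r$. In each, take the highest point of the crossing and a grid ball just above that point. By RSW, with probability at least $c$ this ball has a circuit that is joined to the crossing through an arc of an open circuit about the highest point. These events are independent of each other and of $B_{\ell/8}$. The binomial tail bound gives Eq. (18).

Since $\ell/r\ge c\sqrt{V(\ell)/V(r)}$, it remains to find $r$ with $V(r)\asymp1/(|u|+|\mathbf h|^2)$ such that

$$|E\,e^{i\mathbf h\cdot\mathbf Y}|\le1-c \tag{19}$$

for every good ball. If this $r$ exceeds $c\ell$, Eq. (17) is trivial. We centre the ball at $0$ and extend the configuration inside $\gamma$ to an auxiliary percolation on all of $B_{4r}$. Let $\delta$ be a small constant.

*The case $|\mathbf h|^2>\delta^3|u|$.* Take $V(r)\asymp|\mathbf h|^{-2}$, with $r$ above a large constant. Pack $B_r$ with separated lattice boxes of a fixed large size. By the first and second moment bounds, with probability at least $c$ there are at least $cV(r)$ boxes whose boundary is open and joined to $\partial B_{4r}$, hence to $\gamma$. Their interiors contribute independently.

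The differences between the possible contributions of one interior generate $\Lambda$. To see this, attach a thin tree to the boundary of the box, and let $\mathbf e_k$ be the unit vectors. Adding a leaf to a site of degree $k=1,2,3$ changes the counts by $\mathbf e_1+\mathbf e_{k+1}-\mathbf e_k$. Joining two leaves changes them by $2\mathbf e_2-2\mathbf e_1$, up to a multiple of $\mathbf e_2$. These vectors generate all of $\Lambda$ in the first four coordinates. On the triangular lattice we add a filling with exactly one site of degree $5$ and none of degree $6$, and one with the reverse.

So each such box has a characteristic function of modulus at most $1-c|\mathbf h|^2$ on $Q$. Taking the product gives Eq. (19).

*The case $|\mathbf h|^2\le\delta^3|u|$.* Take $V(r)\asymp\delta/|u|$, which is large because $|u|\le|\mathbf h|$. Let $G$ be the event that an open circuit in $B_{2r}\setminus B_r$ is joined to $\partial B_{4r}$ outside $B_r$, and that at least $cV(r)$ sites of $B_{r/2}$ are joined to $\partial B_{4r}$. Let $G'$ be the event that $B_r\setminus B_{r/2}$ contains a closed circuit. Both have probability at least $c$, by RSW and the second moment bound.

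Sample the outside of $B_r$, conditioned to give $G$ a conditional probability at least $c/2$. Complete it in two ways, to $\omega$ conditioned on $G$ and to $\omega'$ conditioned on $G'$. By the Harris inequality we can couple them so that $\omega\ge\omega'$. Both marginal laws are at most $C$ times the percolation law.

Let $\mathbf Z$ count by degree the sites of $B_{2r}$ joined to $\partial B_{3r}$. The common open circuit screens the change, so $\mathbf Y-\mathbf Y'=\mathbf Z-\mathbf Z'$. Moreover, $Z_+-Z'_+\ge cV(r)$. The second form of Eq. (13) gives, under the percolation law,

$$EZ_+\le CV(r),\qquad E|\mathbf Z^\circ|^2\le CV(r).$$

By Markov's inequality, with probability at least $1/2$ we therefore have

$$c\delta\le|u|(Z_+-Z'_+)\le C\delta,\qquad|\mathbf h\cdot(\mathbf Z^\circ-\mathbf Z'^\circ)|\le C\delta^2 .$$

For small $\delta$ this implies $E[1-\cos\mathbf h\cdot(\mathbf Y-\mathbf Y')]\ge c\delta^2$.

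Let $a$ be the argument of $Ee^{i\mathbf h\cdot\mathbf Y}$, so that $1-|Ee^{i\mathbf h\cdot\mathbf Y}|=E[1-\cos(\mathbf h\cdot\mathbf Y-a)]$. The inequality

$$1-\cos(v-v')\le2[1-\cos(v-a)]+2[1-\cos(v'-a)]$$

and the bound on the two marginals now give Eq. (19). This proves Eq. (17).

*Inversion.* Eq. (17) confines $u$ to the scale $1/V(\ell)$ and the other $z-1$ directions to the scale $V(\ell)^{-1/2}$. By Fourier inversion on $\Lambda$, the function

$$\pi_1(\ell)^{-1}V(\ell)^{(z+1)/2}P(\mathbf S=\mathbf n,\ \operatorname{rad}\mathcal C\ge\ell) \tag{20}$$

is bounded and Lipschitz in the variables $n_+/V(\ell)$ and $\mathbf n^\circ/\sqrt{V(\ell)}$, uniformly in $\ell$. The same holds with the restriction $\ell\le\operatorname{rad}\mathcal C<2\ell$.

Small radii are negligible. Fix $x_0>0$ and take $\ell\le\delta L$ with $\delta$ small. Suppose the restricted function has the value $v$ at a point with $n_+\ge x_0V$. By the Lipschitz bound it has mass at least $cv^{z+1}$ nearby. By Eq. (15) in $B_{2\ell}$, this mass is at most $C_j(V(\ell)/V)^j$ for every $j$. Take $j$ large and sum over dyadic $\ell\le\delta L$. The total contribution of these radii to

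$$p_L(x,\mathbf y)=\frac{V^{(z+1)/2}}{2\pi_1(L)}\,P(\mathbf S=\mathbf n)$$

tends to zero with $\delta$, uniformly in $L$ and on $x\ge x_0$.

Hence $p_L$ is bounded and asymptotically equicontinuous on $x\ge x_0$. Taking $\mathbf h$ proportional to $(1,\dots,1)$ shows the same for $q_L(x)=V P(|\mathcal C|=xV)/\pi_1(L)$.

Each point of $\Lambda$ occupies the volume $2V^{-(z+1)/2}$ in the variables $(x,\mathbf y)$. So Eq. (16) identifies the locally uniform limits of $q_L$ and $p_L$ with the densities of the limit law. Since $p_L$ is bounded and $q>0$, the matrix $\Sigma$ is nondegenerate, and

$$q_L\to q(x),\qquad p_L\to\frac{q(x)\,e^{-\mathbf y\cdot\Sigma^{-1}\mathbf y/2x}}{(2\pi x)^{(z-1)/2}\sqrt{\det\Sigma}} .$$

The convergence is uniform in $\mathbf y$, because tightness and equicontinuity make $p_L$ uniformly small at large $|\mathbf y|$.

Finally, choose $L$ so that $V/s\to1$. Then

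$$\frac{\nu_{s,\mathbf s}}{\nu_s}=2V^{-(z-1)/2}\,\frac{p_L}{q_L},$$

and since $q(1)>0$ this is Eq. (1).

## VII. DISCUSSION AND CONCLUSIONS

Eq. (1) extends the critical peak found in [3] to planar lattices. The derivation gives $\nu_s=s^{-187/91+o(1)}$, so the height of the peak is

$$\max_{\mathbf s}\nu_{s,\mathbf s}=s^{-187/91-(z-1)/2+o(1)},$$

in place of $s^{-5/2-(z-2)/2}$ on the Bethe lattice. The Gaussian has one more dimension than on a tree, because the number of bonds is no longer fixed by $s$. In particular, the numbers of bonds and of independent cycles in an $s$-site critical cluster are asymptotically normal, with variance proportional to $s$.

It was suggested in [3] that the infinite cluster just above the threshold has the degree profile of the peak. In the plane this follows from Eq. (3), since the IIC is also the limit of the supercritical infinite cluster as $p\downarrow p_c$ [4]. Sections IV and V apply to any local function, so the weak Gaussian law (16) also covers the joint degrees of neighbouring sites and the counts of cliques or other finite patterns.

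The result has three limitations. We have not evaluated $\mathbf w$ and $\Sigma$ in closed form. Eq. (1) gives no rate of convergence and does not determine the far tails. For the square lattice the scaling limit in fact (b) is taken from the recent preprint [14], whereas the triangular case uses only published theorems.
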